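\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We give a short proof of the density symmetry of Dareiotis and Ekstr\"om for
two-dimensional diffusions whose coefficients depend only on a non-negative first
component. A Fourier transform in the second component reduces the symmetry to the
vanishing of a Wronskian, which follows from the strong Markov property. The
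diffusion is never approximated, and no partial differential equation is used. The
proof needs fewer hypotheses than the original one and also covers discounted
densities. We correct a sign in the original statement.
\end{abstract}

\title[A short proof of a density symmetry]{A short proof of the density symmetry
for a class of 2-D diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This note concerns diffusions $X=(Y,Z)$ governed by
\begin{equation}\label{system}
\left\{\begin{aligned}
dY_t&=\beta_1(Y_t)\,dt+\sigma_1(Y_t)\,dV_t\\
dZ_t&=\beta_2(Y_t)\,dt+\sigma_2(Y_t)\,dW_t,
\end{aligned}\right.
\end{equation}
where the Brownian motions $V$ and $W$ may be correlated, and $Y$ lives on
$[0,\infty)$ and may reach zero. The guiding example is the Heston model, in which
$Y$ is the variance and $Z$ the log-price. The density of $X_t$ can be unbounded
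near $\{y=0\}$, which makes it awkward to compute from the forward equation. In one
dimension, one can exchange the forward and backward variables by means of the
classical identity
\begin{equation}\label{symmetry1d}
\mu(y)p(t,y,y')=\mu(y')p(t,y',y)
\end{equation}
between the transition density $p$ and the speed density $\mu$, see
\cite[Section 4.11]{IM}.

The main theorem of Dareiotis and Ekstr\"om \cite[Theorem 2.1]{DE} is a counterpart
of \eqref{symmetry1d} for the system \eqref{system}. Their proof, the only one known
to us, replaces \eqref{system} by a two-parameter family of uniformly elliptic
systems with smooth coefficients. For these, the symmetry is obtained from the
$L_2$-theory of parabolic equations. The two parameters are then removed in turn
with the help of a stability theorem for stochastic equations with H\"older
coefficients.

Here we work with \eqref{system} itself. We write the part of $Z_T$ driven by $V$ as
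a function of the endpoints of $Y$ plus a time integral (Lemma~\ref{lem: Ito}). The
remaining noise is conditionally Gaussian, so a Fourier transform in $Z$ turns the
theorem into the symmetry of a one-dimensional Feynman--Kac semigroup with a complex
potential. We prove this symmetry directly (Lemma~\ref{lem: 1d}). The point is that
$Y$ has continuous paths, and so can enter an interval only through an endpoint. The
resolvents of two functions supported in the interval are therefore proportional on
each side of it, and integration by parts leaves no boundary terms, whatever $Y$
does at zero. The result is Theorem~\ref{thm: symmetry}. It dispenses with
conditions (iv)--(vi) of \cite[Assumption 2.1]{DE}, and with the smoothness and
compact support of the initial density. One sign in the statement in \cite{DE} has
to be changed, see Remark~\ref{rem: sign}. The boundary value problem of
\cite[Theorem 2.3]{DE} is a separate matter, which we do not revisit.

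The ingredients have appeared in other contexts. Conditioning on the noise of the
volatility is the mixing argument of \cite{HW} and \cite{RT}. The elimination of the
integral against $V$ is used in \cite{BK} for the Heston model and in \cite{CKN} for
more general models. Lemma~\ref{lem: 1d} is a variant of \eqref{symmetry1d}, and its
proof adapts the classical treatment of Green functions by hitting times and
Wronskians, compare \cite[Chapter 4]{IM}; see also \cite{Fu} for a simple proof of
the symmetry of minimal one-dimensional diffusions. The last step of our proof, from
a symmetry of increments to a duality, is familiar for Markov additive processes,
see \cite[Section 3]{ACGZ} and \cite[Section 3]{KRSY}. We do not rely on results
from any of these works. Besides elementary stochastic calculus, linear ordinary
differential equations, and the uniqueness of Laplace and Fourier transforms, we use
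only the well-posedness of \eqref{system}, as recalled in
Remark~\ref{rem: wellposed}.

We close the introduction with some notation. Fix $T\in(0,\infty)$ and
$\lambda\in(-1,1)$. The Wiener processes $V$ and $W$ are given on a filtered
probability space $(\Omega,\mathscr F,(\mathscr F_t)_{t\ge0},\bP)$ satisfying the
usual conditions, and $\langle V,W\rangle_t=\lambda t$. (Our statements concern
laws only, so nothing is lost by letting time run over $[0,\infty)$.) By L\'evy's
characterization,
\[
W=\lambda V+\sqrt{1-\lambda^2}\,B
\]
with a Wiener process $B$ independent of $V$. Points of $D:=(0,\infty)\times\R$ are
written $x=(x_1,x_2)$, and $C_c$ is the space of continuous complex functions with
compact support in $(0,\infty)$. Test functions defined on $(0,\infty)$, $D$ or
$(0,\infty)^2\times\R$ are given the value zero on the boundary of that set.

\section{Formulation of the main results}

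As in \cite{DE}, we write $\Pi(\eta;\beta,\sigma)$ for the system \eqref{system}
with coefficients $\beta=(\beta_1,\beta_2)$, $\sigma=(\sigma_1,\sigma_2)$ and an
$\mathscr F_0$-measurable initial value $\eta$ in $\overline D$. Put
\[
a:=\frac{\sigma_1^2}{2},\qquad h:=\lambda\frac{\sigma_2}{\sigma_1}.
\]
Our hypotheses are the first three of the six in \cite[Assumption 2.1]{DE}.

\begin{assumption}\label{as}
The functions $\beta_i,\sigma_i\colon[0,\infty)\to\R$ are continuous and have the
following properties.
\begin{itemize}
\item[(i)] On every interval $[0,R]$, the function $\beta_1$ is Lipschitz and
$\sigma_1$ is $1/2$-H\"older.
\item[(ii)] We have $\beta_1(0)\ge0$, $\sigma_1(0)=0$, $\sigma_1>0$ on $(0,\infty)$
and $\sigma_2\ge0$. Both $\beta_1$ and $\sigma_1$ grow at most linearly.
\item[(iii)] The function $h$ belongs to $C^1((0,\infty))$. The products $\beta_1h$
and $ah'$ extend continuously to $[0,\infty)$, and $(ah')(0)=0$.
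\end{itemize}
\end{assumption}

\begin{remark}\label{rem: wellposed}
We use the following standard consequences of (i), (ii) and the Yamada--Watanabe
theorems, see \cite[Chapters 21 and 23]{K}. For each $y\ge0$, the first equation in
\eqref{system} has a pathwise unique global solution $Y^y$ starting from $y$. It is
non-negative and adapted to the augmented filtration of $V$. Since $Z$ is obtained
by integration, $\Pi(\eta;\beta,\sigma)$ has a unique solution too. The laws of $Y$
and of $(Y,Z)$ depend measurably on the starting point, and both processes have the
strong Markov property with respect to $(\mathscr F_t)$.
\end{remark}

The speed density of $Y$ is
\[
\mu(r):=\frac1{a(r)}\exp\left(\int_1^r\frac{\beta_1(l)}{a(l)}\,dl\right),
\qquad r>0,
\]
so that $(a\mu)'=\beta_1\mu$. The dual drift is
$\tilde\beta:=(\beta_1,\tilde\beta_2)$, where
\begin{equation}\label{dual drift}
\tilde\beta_2:=2ah'+2\beta_1h-\beta_2\in C([0,\infty)).
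\end{equation}
For $x\in D$, let $X^x=(Y^{x_1},Z^x)$ and $\tilde X^x=(Y^{x_1},\tilde Z^x)$ solve
$\Pi(x;\beta,\sigma)$ and $\Pi(x;\tilde\beta,\sigma)$, respectively.

\begin{theorem}\label{thm: symmetry}
Under Assumption~\ref{as}, all Borel functions $f,g\colon D\to[0,\infty)$ satisfy
\begin{equation}\label{duality}
\int_D\mu(x_1)f(x)\,\E\big[g(X^x_T)\big]\,dx
=\int_D\mu(x_1)g(x)\,\E\big[f(\tilde X^x_T)\big]\,dx.
\end{equation}
In particular, if $X$ solves $\Pi(\eta;\beta,\sigma)$ and $\eta$ has a density
$\rho$ on $D$, then for every bounded Borel function $g$ on $D$,
\begin{equation}\label{q}
\E\big[g(X_T)\big]=\int_Dg(x)q(T,x)\,dx,\qquad
q(T,x):=\mu(x_1)\,\E\left[\frac{\rho(\tilde X^x_T)}{\mu(Y^{x_1}_T)}\right],
\end{equation}
where the quotient is zero on $\{Y^{x_1}_T=0\}$. Thus $q(T,\cdot)$ is a density of
the law of $X_T$ restricted to $D$.
\end{theorem}

\begin{corollary}\label{cor}{\bf (Symmetry of transition densities.)}
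Let Assumption~\ref{as} hold. If the laws of $X^\xi_T$ and $\tilde X^\xi_T$,
restricted to $D$, have densities $p(T,\xi,x)$ and $\tilde p(T,\xi,x)$ which are
jointly continuous in $(\xi,x)\in D\times D$, then
\[
\mu(\xi_1)p(T,\xi,x)=\mu(x_1)\tilde p(T,x,\xi),\qquad \xi,x\in D.
\]
\end{corollary}

\begin{remark}\label{rem: sign}
In the arXiv version of \cite{DE}, the last term of \eqref{dual drift} is printed as
$+\beta_2$. With that sign \eqref{q} is false. To see this, take $\lambda=0$,
$\beta=(0,1)$ and $\sigma(r)=(r,0)$, which is admissible in \cite{DE}, and a density
$\rho\in C_c^\infty(D)$ supported in $\{|x_2|<T\}$. Then $Y_T>0$ and $Z_T=Z_0+T>0$
almost surely. The plus sign gives $\tilde Z^x_T=x_2+T$, and hence $q(T,x)=0$
whenever $x_2>0$, so \eqref{q} fails for some $g\in C_c^\infty(D)$.

This is only a slip in the definition. The proof in \cite{DE} rests on the identity
$L^*(\mu v)=\mu\tilde Lv$ for the generators $L$, $\tilde L$ of the two regularized
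systems, and that identity also requires the sign in \eqref{dual drift}.
\end{remark}

\begin{example}{\bf (The Heston model.)}
Let $\beta(r)=(\kappa_0-\kappa_1r,-r/2)$ and $\sigma(r)=(\nu\sqrt r,\sqrt r)$, with
$\kappa_0\ge0$, $\kappa_1\in\R$ and $\nu>0$. Here $h=\lambda/\nu$ is constant, so
Assumption~\ref{as} holds whether or not $Y$ can reach zero. Formula \eqref{q}
applies with
\[
\mu(r)=C\,r^{2\kappa_0/\nu^2-1}e^{-2\kappa_1r/\nu^2},\qquad
\tilde\beta_2(r)=\frac{2\lambda}{\nu}(\kappa_0-\kappa_1r)+\frac r2,
\]
and the constant $C$ cancels.
\end{example}

\begin{remark}
Short rate models call for discounted densities, an extension which is mentioned but
not carried out in \cite[Remark 2.3]{DE}. For any continuous rate
$\delta\colon[0,\infty)\to[0,\infty)$, identity \eqref{duality} remains true with
the factor $\exp(-\int_0^T\delta(Y^{x_1}_t)\,dt)$ inside both expectations. It
suffices to carry this factor through the proof of Theorem~\ref{thm: symmetry} and
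to replace the potential $c$ there by $c-\delta$.
\end{remark}

\section{Proofs of Theorem \ref{thm: symmetry} and Corollary \ref{cor}}

Assumption~\ref{as} is in force throughout this section. We write $Y$ for $Y^y$ and
indicate the starting point by writing $\E_y$. We begin with the one-dimensional
symmetry. Note that it involves no complex conjugation.

\begin{lemma}\label{lem: 1d}
Let $c\colon[0,\infty)\to\bC$ be continuous with $\operatorname{Re}c\le0$, and set
\[
Q_t\phi(y):=\E_y\left[\phi(Y_t)\exp\left(\int_0^tc(Y_s)\,ds\right)\right].
\]
Then, for all $\phi,\psi\in C_c$ and $t\ge0$,
\begin{equation}\label{eq: 1d}
\int_0^\infty\mu\,\phi\,Q_t\psi\,dy=\int_0^\infty\mu\,\psi\,Q_t\phi\,dy.
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{eq: 1d} are bounded and continuous in $t$, so it is enough to
compare their Laplace transforms. Fix $\alpha>0$ and put
\[
M_t:=\exp\left(\int_0^t(c(Y_s)-\alpha)\,ds\right),\qquad
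u_\phi(y):=\E_y\int_0^\infty M_t\phi(Y_t)\,dt.
\]
Then $|M_t|\le e^{-\alpha t}$, and we have to show that
$\int\mu\phi u_\psi\,dy=\int\mu\psi u_\phi\,dy$. For any stopping time $\tau$, the
strong Markov property gives
\begin{equation}\label{Markov}
u_\phi(y)=\E_y\left[\int_0^\tau M_t\phi(Y_t)\,dt
+\mathbf 1_{\{\tau<\infty\}}M_\tau u_\phi(Y_\tau)\right].
\end{equation}

We first check that $u_\phi$ is a $C^2$ solution on $(0,\infty)$ of
\begin{equation}\label{ODE}
aw''+\beta_1w'+(c-\alpha)w=-\phi.
\end{equation}
Let $0<l<r<\infty$, and let $\tau$ be the hitting time of $\{l,r\}$. On $[l,r]$ the
coefficients are continuous and $a>0$, so the $C^2$ solutions of \eqref{ODE} there
form a complex affine space of dimension two. For such a solution $w$ and
$y\in[l,r]$, It\^o's formula shows that
\[
M_{t\wedge\tau}w(Y_{t\wedge\tau})+\int_0^{t\wedge\tau}M_s\phi(Y_s)\,ds
\]
is a bounded martingale. Letting $t\to\infty$, we see that \eqref{Markov} holds with
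$w$ in place of $u_\phi$. Hence the affine map $w\mapsto(w(l),w(r))\in\bC^2$ is
injective, and therefore onto. By \eqref{Markov}, the solution that agrees with
$u_\phi$ at $l$ and $r$ agrees with it on all of $[l,r]$. As $l$ and $r$ were
arbitrary, the claim follows, and the same holds with $\psi$ in place of $\phi$.

Now choose $l$ and $r$ so that $\phi$ and $\psi$ are supported in $(l,r)$, and let
\[
J:=u_\phi u_\psi'-u_\psi u_\phi'.
\]
Let $y\in(0,l]$, and this time let $\tau$ be the hitting time of $l$. By continuity,
$Y$ stays in $[0,l]$ until $\tau$, so \eqref{Markov} reduces to
\[
u_\phi(y)=u_\phi(l)\,\E_y\big[\mathbf 1_{\{\tau<\infty\}}M_\tau\big].
\]
The last factor does not depend on $\phi$. Thus
$u_\phi(l)u_\psi(y)=u_\psi(l)u_\phi(y)$ on $(0,l]$, and differentiation at $y=l$
gives $J(l)=0$. The same argument on $[r,\infty)$ gives $J(r)=0$. Finally,
\eqref{ODE} and $(a\mu)'=\beta_1\mu$ yield
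\[
(a\mu J)'=\mu\,(\phi u_\psi-\psi u_\phi),
\]
and it remains to integrate over $[l,r]$.
\end{proof}

Next we eliminate the integral against $V$. Set
\[
H(r):=\int_1^rh(l)\,dl\quad(r>0),\qquad
\gamma:=ah'+\beta_1h\in C([0,\infty)).
\]

\begin{lemma}\label{lem: Ito}
Let $y>0$ and $Y=Y^y$. Almost surely on $\{Y_T>0\}$,
\begin{equation}\label{eq: Ito}
\lambda\int_0^T\sigma_2(Y_t)\,dV_t=H(Y_T)-H(y)-\int_0^T\gamma(Y_t)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
We have $H\in C^2((0,\infty))$ and $\sigma_1H'=\lambda\sigma_2$. So on the event
that $Y$ avoids zero during $[0,T]$, identity \eqref{eq: Ito} is It\^o's formula. If
$\beta_1(0)=0$, then $Y^0\equiv0$ by uniqueness. Zero is then absorbing, and this
event is almost surely equal to $\{Y_T>0\}$.

If $\beta_1(0)>0$, then $h=(\beta_1h)/\beta_1$ near zero, so $h$ extends
continuously to $[0,\infty)$. We flatten it near the origin by setting
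\[
h_\eps(r):=\int_1^2h(r\vee\eps\theta)\,d\theta,\qquad r\in\R,\quad\eps>0.
\]
This $C^1$ function is constant on $(-\infty,\eps]$, equals $h$ on $[2\eps,\infty)$,
and has derivative $(r/\eps-1)h'(r)$ in between. Since $h$ and $ah'$ are continuous
at zero and $(ah')(0)=0$, we get $h_\eps\to h$ and $ah_\eps'\to ah'$ uniformly on
$[0,\infty)$ as $\eps\downarrow0$. It\^o's formula for a primitive of $h_\eps$ reads
\[
\int_0^T(\sigma_1h_\eps)(Y_t)\,dV_t
=\int_y^{Y_T}h_\eps(l)\,dl-\int_0^T(ah_\eps'+\beta_1h_\eps)(Y_t)\,dt.
\]
Each path of $Y$ is bounded on $[0,T]$, so all three integrands converge uniformly
along it. Letting $\eps\downarrow0$, with convergence in probability on the left, we
obtain \eqref{eq: Ito}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: symmetry}]
The increments $\Delta:=Z^x_T-x_2$ and $\tilde\Delta:=\tilde Z^x_T-x_2$ depend on
$x$ only through $y=x_1$. Put
\[
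b:=\beta_2-\gamma,\qquad
\Gamma:=\sqrt{1-\lambda^2}\int_0^T\sigma_2(Y_t)\,dB_t.
\]
Definition \eqref{dual drift} says precisely that $\tilde\beta_2-\gamma=-b$. By
Lemma~\ref{lem: Ito}, almost surely on $\{Y_T>0\}$,
\begin{align*}
\Delta&=H(Y_T)-H(y)+\int_0^Tb(Y_t)\,dt+\Gamma,\\
-\tilde\Delta&=H(y)-H(Y_T)+\int_0^Tb(Y_t)\,dt-\Gamma.
\end{align*}
The process $Y$ is determined by $V$, which is independent of $B$. Conditionally on
$V$, both $\Gamma$ and $-\Gamma$ are therefore centred Gaussian with variance
$(1-\lambda^2)\int_0^T\sigma_2^2(Y_t)\,dt$. Fix $k\in\R$, and define $Q_T$ as in
Lemma~\ref{lem: 1d} with the potential
\[
c:=ikb-\tfrac12k^2(1-\lambda^2)\sigma_2^2.
\]
For $\phi,\psi\in C_c$, conditioning on $V$ gives
\begin{align*}
\E_y\big[\psi(Y_T)e^{ik\Delta}\big]&=e^{-ikH(y)}\,Q_T(e^{ikH}\psi)(y),\\
\E_y\big[\phi(Y_T)e^{-ik\tilde\Delta}\big]&=e^{ikH(y)}\,Q_T(e^{-ikH}\phi)(y).
\end{align*}
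Lemma~\ref{lem: 1d}, applied to the pair $e^{-ikH}\phi$, $e^{ikH}\psi$, now shows
that
\begin{equation}\label{increments}
\int_0^\infty\mu(y)\,\E_y\big[\Phi(y,Y_T,\Delta)\big]\,dy
=\int_0^\infty\mu(y)\,\E_y\big[\Phi(Y_T,y,-\tilde\Delta)\big]\,dy
\end{equation}
whenever $\Phi(y,y',\zeta)=\phi(y)\psi(y')e^{ik\zeta}$.

Each side of \eqref{increments} is the integral of $\Phi$ against a measure on
$(0,\infty)^2\times\R$. After multiplication by $\chi(y)\chi(y')$, where
$0\le\chi\in C_c$, these two measures are finite. They then have the same Fourier
transform, as we see by taking $\phi(y)=\chi(y)e^{ik_1y}$ and
$\psi(y')=\chi(y')e^{ik_2y'}$. Since $\chi$ is arbitrary, the two measures coincide,
and \eqref{increments} holds for all Borel $\Phi$ with values in $[0,\infty]$. We
choose
\[
\Phi(y,y',\zeta):=\int_\R f(y,z)g(y',z+\zeta)\,dz
=\int_\R f(y,z-\zeta)g(y',z)\,dz.
\]
Using the first expression on the left of \eqref{increments} and the second on the
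right, we obtain \eqref{duality} by Tonelli's theorem.

For $f(x)=\rho(x)/\mu(x_1)$, the left side of \eqref{duality} is
$\int_D\rho(x)\E[g(X^x_T)]\,dx$, which equals $\E[g(X_T)]$ by conditioning on
$\mathscr F_0$. This proves \eqref{q} for $g\ge0$, and then for bounded $g$ by
linearity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $f$ and $g$ in \eqref{duality} to be indicators of closed discs in $D$. The
continuous function $\mu(\xi_1)p(T,\xi,x)-\mu(x_1)\tilde p(T,x,\xi)$ then has
integral zero over every product of two such discs, so it vanishes on $D\times D$.
\end{proof}

\end{document}
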